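\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{mathpazo}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exit Time Moments and the First Eigenvalue]
{A short proof of the exit time moment formula \\ for the first Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58C40; Secondary 35P15, 58J65}
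\keywords{Model spaces, first Dirichlet eigenvalue, exit time moments, Green operator, Doeblin condition}

\begin{abstract}
We give a short and elementary proof of the theorem of Hurtado, Markvorsen and Palmer which recovers the first Dirichlet eigenvalue and eigenfunction of a rotationally symmetric geodesic ball from the exit time moments of Brownian motion. A one-line inequality shows that the radial Green kernel remains nonnegative when an explicit kernel of rank one is subtracted from it. All assertions of the theorem then follow from a single induction, which also gives a geometric rate of convergence. No eigenfunction expansion and no compactness theorem for families of functions is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $D$ be a precompact domain with smooth nonempty boundary in a Riemannian manifold, and let $\Delta$ be the Laplace--Beltrami operator. The \emph{first Dirichlet eigenvalue} $\lambda_1(D)$ is the least $\lambda$ for which there is a nonzero solution of
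\begin{equation}\label{eqDirichlet}
\Delta u+\lambda u=0 \ \text{ in } D, \qquad u\vert_{\partial D}=0 .
\end{equation}

A second family of invariants of $D$ comes from solving Poisson problems one after another. Put $u_0=1$ and, for $k\geq 1$, let $u_k$ be the solution of
\begin{equation}\label{eqHierarchy}
\Delta u_k+k\,u_{k-1}=0 \ \text{ in } D, \qquad u_k\vert_{\partial D}=0 .
\end{equation}
Then $u_k(x)$ is the $k$-th moment of the time at which the diffusion generated by $\Delta$ and started at $x$ leaves $D$. The numbers
\begin{equation}\label{eqMoments}
\A_k(D)=\int_D u_k\,dV
\end{equation}
form the \emph{exit time moment spectrum} of $D$, and $\A_1(D)$ is the torsional rigidity.

P. McDonald and R. Meyers showed in \cite{McM} that these numbers determine $\lambda_1(D)$. For balls in rotationally symmetric spaces, A. Hurtado, S. Markvorsen and V. Palmer \cite{HMP}, building on work of S. Sato \cite{Sa}, expressed $\lambda_1$ as a limit of quotients of consecutive moments, and they obtained the first eigenfunction as well. On Euclidean balls the same iteration had been studied, for the $p$-Laplacian, by R. J. Biezuner, G. Ercole and E. M. Martins \cite{BEM}.

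G. P. Bessa, V. Gimeno and L. P. Jorge \cite{BGJ} later treated general bounded domains by expanding in a basis of eigenfunctions. Such expansions also underlie the results of D. Colladay, J. J. Langford and P. McDonald \cite{CLM}, the limit formulas of L.-J. Huang and T. Wang \cite{HW}, and the analysis of inverse iteration in \cite{BEGM}.

\subsection{A first look at the main result}

Our purpose is to give a simpler proof of the following statement, which is Theorem A of \cite{HMP}. The model spaces $M^m_w$ are recalled in Subsection \ref{subsecModel}.

\begin{theoremA}[Hurtado, Markvorsen and Palmer]\label{thmA}
For the geodesic ball $B^w_R$ of radius $R$ about the center of $M^m_w$,
\[
\lambda_1(B^w_R)=\lim_{k\to\infty}\frac{k\,u_{k-1}(0)}{u_k(0)}
=\lim_{k\to\infty}\frac{k\,\A_{k-1}(B^w_R)}{\A_k(B^w_R)} .
\]
Furthermore, $g_\infty(r)=\lim_{k\to\infty}u_k(r)/u_k(0)$ exists and is a radial $C^2$ Dirichlet eigenfunction for $\lambda_1(B^w_R)$.
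\end{theoremA}

The idea is as follows. Let $\lambda=\lambda_1(B^w_R)$, let $\varphi$ be a positive radial first eigenfunction with $\varphi(0)=1$, and let $G$ be the Green operator on radial functions. We show that the operator
\[
Sf=\lambda\,Gf-\frac{\int f\varphi\,dV}{\int\varphi\,dV}\,\varphi
\]
preserves inequalities between functions. It agrees with $\lambda G$ on functions orthogonal to $\varphi$, and it multiplies $\varphi$ by a constant $\theta<1$. So if an error term is orthogonal to $\varphi$ and bounded by $C\varphi$, one application of $\lambda G$ improves the bound to $C\theta\varphi$.

Subtracting a minorant of rank one is W. Doeblin's classical device from the theory of Markov chains, see \cite[Section 2]{CM}; for its use with general positive kernels see \cite{Nu, CKO}. Estimates of Green functions by products are also well known, both on intervals \cite{BG} and, in the form of the uniform Hopf inequality, on Euclidean domains \cite[Lemma 3.2]{BC}. None of these results is used below. Our contribution is the observation that on a model ball the required minorant can be read off in one line from the equation $\varphi=\lambda G\varphi$, and that this suffices for the whole of Theorem \ref{thmA}.

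\subsection{Outline of the paper}
Section \ref{secPre} sets up the radial Green operator, and Section \ref{secMain} proves Theorem \ref{thmA}. Section \ref{secCompl} is not needed for the proof. It contains two complements and a comparison with the earlier arguments.

\section{Preliminaries and Model Space Setting}\label{secPre}

\subsection{Model Spaces}\label{subsecModel}

The model space $M^m_w$ carries, in polar coordinates about its center, a smooth metric $dr^2+w(r)^2g_{S^{m-1}}$ with $w(0)=0$ and $w'(0)=1$. We fix a finite radius $R$ such that $w>0$ on $(0,R]$, and we identify radial functions on the closure of $B^w_R$ with functions on $[0,R]$. We write
\[
\rho=w^{m-1},\qquad \ip{f}{h}=\int_0^R f(s)h(s)\rho(s)\,ds .
\]
For a radial function $f$ we then have
\[
\Delta f=\frac{(\rho f')'}{\rho},\qquad
\int_{B^w_R}f\,dV=\Vol(S^{m-1})\,\ip{f}{1} .
\]
The quotient $q(t)=\rho(t)^{-1}\int_0^t\rho(s)\,ds$ is bounded on $(0,R]$, since $q(t)\sim t/m$ as $t\to0$.

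\subsection{The first eigenfunction}\label{subsecEigen}

We use one textbook fact about the Dirichlet problem \cite[Chapter I]{Cha}: \emph{the eigenvalue $\lambda=\lambda_1(B^w_R)$ is positive, and it has an eigenfunction $\varphi$ which is $C^2$ on the closed ball and positive in the open ball.} (For completeness, Subsection \ref{subsecODE} derives this by calculus.) After averaging over the rotations about the center and rescaling, we may assume that $\varphi$ is radial and that $\varphi(0)=1$.

\subsection{The Green operator}

Let $v$ be a radial solution of $\Delta v=-f$ with $v(R)=0$, where $f\in C[0,R]$. Integrating $(\rho v')'=-\rho f$ from $0$ gives
\begin{equation}\label{eqDerivative}
v'(t)=-\frac{1}{\rho(t)}\int_0^t f(s)\rho(s)\,ds,\qquad 0<t\leq R .
\end{equation}
We integrate once more, from $r$ to $R$, and exchange the order of integration. The result is $v=Gf$, where
\begin{equation}\label{eqGreen}
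Gf(r)=\int_0^R H(\max\{r,s\})\,f(s)\rho(s)\,ds,\qquad
H(t)=\int_t^R\frac{d\tau}{\rho(\tau)} .
\end{equation}
The integrals converge absolutely, also for $r=0$, because $G1(r)=\int_r^R q(t)\,dt$ is bounded. The kernel is symmetric, so $\ip{Gf}{h}=\ip{f}{Gh}$.

The solutions of \eqref{eqHierarchy} on $B^w_R$ are unique by the maximum principle, hence radial. Therefore
\begin{equation}\label{eqIterates}
u_k=k!\,G^k1,\qquad \varphi=\lambda\,G\varphi .
\end{equation}
In particular $u_k>0$ on $[0,R)$. Finally, \eqref{eqDerivative} with $v=\varphi$ and $f=\lambda\varphi$ shows that
\begin{equation}\label{eqPhi}
\varphi'<0 \ \text{ on } (0,R],\qquad\text{and hence}\qquad 0\leq\varphi\leq1 .
\end{equation}

\section{The first eigenvalue of a model ball \\ from its moment spectrum}\label{secMain}

\subsection{A lower bound for the Green kernel}

\begin{lemma}\label{lemKernel}
For $0\leq r\leq R$ and $0<s\leq R$,
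\[
\lambda\,H(\max\{r,s\})\geq\frac{\varphi(r)\varphi(s)}{\ip{1}{\varphi}} .
\]
\end{lemma}

\begin{proof}
Put $t=\max\{r,s\}$. Since $0\leq\varphi\leq1$ and $H$ is decreasing,
\[
\varphi(r)\varphi(s)\leq\varphi(t)
=\lambda\int_0^R H(\max\{t,\tau\})\,\varphi(\tau)\rho(\tau)\,d\tau
\leq\lambda\,H(t)\,\ip{1}{\varphi} . \qedhere
\]
\end{proof}

\subsection{Convergence of the moment functions}

Define
\[
a=\frac{\ip{1}{\varphi}}{\ip{\varphi}{\varphi}},\qquad \theta=1-\frac1a .
\]
By \eqref{eqPhi} we have $a>1$, so that $0<\theta<1$.

\begin{proposition}\label{propMain}
Let $v_k=\lambda^k u_k/k!$. There is a constant $C$ such that
\begin{equation}\label{eqEstimate}
|v_k-a\varphi|\leq C\,\theta^{k-1}\varphi \quad\text{on } [0,R], \text{ for all } k\geq1 .
\end{equation}
\end{proposition}

\begin{proof}
Consider the operator
\[
Sf=\lambda\,Gf-\frac{\ip{f}{\varphi}}{\ip{1}{\varphi}}\,\varphi .
\]
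Its kernel is nonnegative by Lemma \ref{lemKernel}, and $S\varphi=\theta\varphi$ by \eqref{eqIterates}.

Put $e_k=v_k-a\varphi=(\lambda G)^k(1-a\varphi)$. The operator $\lambda G$ is symmetric and fixes $\varphi$, so $\ip{e_k}{\varphi}=\ip{1-a\varphi}{\varphi}=0$. Consequently
\[
e_{k+1}=\lambda\,Ge_k=Se_k .
\]

The functions $e_1$ and $\varphi$ are $C^1$ and vanish at $R$, while $\varphi>0$ on $[0,R)$ and $\varphi'(R)<0$. Thus $e_1/\varphi$ extends continuously to $[0,R]$, and $|e_1|\leq C\varphi$ for some $C$. If $|e_k|\leq C\theta^{k-1}\varphi$, then
\[
|e_{k+1}|=|Se_k|\leq S|e_k|\leq C\theta^{k-1}S\varphi=C\theta^{k}\varphi .
\]
This proves \eqref{eqEstimate} by induction.
\end{proof}

Taking quotients now yields Theorem \ref{thmA}, together with a rate.

\begin{theorem}\label{thmMain}
As $k\to\infty$,
\[
\frac{k\,u_{k-1}(0)}{u_k(0)}\to\lambda_1(B^w_R),\qquad
\frac{k\,\A_{k-1}(B^w_R)}{\A_k(B^w_R)}\to\lambda_1(B^w_R),\qquad
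\frac{u_k}{u_k(0)}\to\varphi ,
\]
the last limit being uniform on $[0,R]$. In each case the error is $O(\theta^k)$. In particular, $g_\infty=\varphi$ is a radial $C^2$ first Dirichlet eigenfunction.
\end{theorem}

\begin{proof}
The three quotients are equal, respectively, to
\[
\lambda\,\frac{v_{k-1}(0)}{v_k(0)},\qquad
\lambda\,\frac{\ip{v_{k-1}}{1}}{\ip{v_k}{1}},\qquad
\frac{v_k}{v_k(0)} .
\]
By \eqref{eqEstimate}, $v_k=a\varphi+O(\theta^k)$ uniformly. Since $a\varphi(0)=a>0$ and $a\ip{\varphi}{1}>0$, all the assertions follow.
\end{proof}

\begin{remark}
For the ball of radius $\pi$ in $\mathbb{R}^3$ we have $\varphi(r)=\sin(r)/r$, $\ip{1}{\varphi}=\pi$ and $\ip{\varphi}{\varphi}=\pi/2$. Hence $a=2$ and $\theta=1/2$.
\end{remark}

\section{Complements and comparison of strategies}\label{secCompl}

\subsection{Convergence of the derivatives}

When Theorem \ref{thmA} is applied to extrinsic balls in \cite[Section 4]{HMP}, the limit defining $g_\infty$ is differentiated twice. This is also justified by \eqref{eqEstimate}.

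\begin{corollary}
The functions $u_k/u_k(0)$ converge to $\varphi$ in $C^2[0,R]$, with error $O(\theta^k)$.
\end{corollary}

\begin{proof}
From $\Delta e_{k+1}=-\lambda e_k$ and \eqref{eqDerivative} we get, on $(0,R]$,
\[
|e_{k+1}'|\leq\lambda\,q\,\Vert e_k\Vert_\infty,\qquad
|e_{k+1}''|\leq\lambda\Big(1+(m-1)\frac{|w'|\,q}{w}\Big)\Vert e_k\Vert_\infty .
\]
The function $w'q/w$ tends to $1/m$ at $0$, so it is bounded. Hence $e_k=O(\theta^k)$ in $C^2[0,R]$, and it remains to divide $v_k=a\varphi+e_k$ by $v_k(0)=a+O(\theta^k)$.
\end{proof}

\subsection{An elementary construction of the first eigenfunction}\label{subsecODE}

The fact quoted in Subsection \ref{subsecEigen} requires no spectral theory in the present setting. We recall the classical shooting argument.

Put $Vf(r)=\int_0^r\rho(t)^{-1}\int_0^t f(s)\rho(s)\,ds\,dt$ and $Q=\sup q$. By induction, $0\leq V^j1(r)\leq(Qr)^j/j!$. So $\varphi_z=\sum_{j\geq0}(-z)^jV^j1$ is continuous in $(z,r)$ and satisfies $\varphi_z=1-zV\varphi_z$. It is thus a radial $C^2$ solution of $\Delta\varphi_z=-z\varphi_z$ with $\varphi_z(0)=1$.

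Suppose that $z>0$ and $\varphi_z\geq0$ on $[0,R]$. Then $\varphi_z$ is strictly decreasing, and $\varphi_z=\varphi_z(R)+zG\varphi_z\geq zG\varphi_z$. Evaluating at $R/2$ gives
\[
1\geq z\,H(R/2)\int_0^{R/2}\rho(s)\,ds ,
\]
which fails for large $z$. Since $\varphi_0=1$, there is a least $\lambda>0$ with $\min_{[0,R]}\varphi_\lambda=0$. Being strictly decreasing, $\varphi_\lambda$ vanishes exactly at $R$, so it is a positive Dirichlet eigenfunction.

Finally, suppose that $\psi$ were a Dirichlet eigenfunction, radial or not, with eigenvalue $\mu<\lambda$. Choose $z>0$ with $\mu<z<\lambda$. Then $\varphi_z>0$ on the closed ball, and we may multiply $\psi$ by a constant so that $\max(\psi/\varphi_z)=1$. The function $\varphi_z-\psi$ attains its minimum $0$ at an interior point, where
\[
0\leq\Delta(\varphi_z-\psi)=(\mu-z)\varphi_z<0 .
\]
This contradiction shows that $\lambda=\lambda_1(B^w_R)$.

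\subsection{The earlier strategies}

The first strategy rests on monotonicity and compactness. In \cite{HMP} the quotients $k\,u_{k-1}/u_k$ are shown, with the help of two lemmas of Sato, to be monotone in $r$, and at the endpoints also in $k$. Two differently normalized sequences are then shown to converge, using derivative bounds and the Arzel\`a--Ascoli theorem, and the limits are identified by Barta's inequalities. The variational treatment of inverse iteration in \cite{HL} relies instead on monotone Rayleigh quotients and a compact Sobolev embedding.

The second strategy, that of \cite{BEGM, BGJ, CLM, HW}, expands the constant function $1$ in eigenfunctions. In addition to the positivity of $\varphi$, it needs the discreteness of the spectrum and the completeness of the eigenfunctions. It yields convergence in $L^2$, so a further step is required for the two pointwise assertions of Theorem \ref{thmA}. In \cite{BEGM}, for example, uniform convergence is obtained from sup-norm bounds for all eigenfunctions and lower bounds for all eigenvalues.

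In Section \ref{secMain}, Lemma \ref{lemKernel} and one induction replace all of these ingredients, and the estimate is pointwise from the outset. The earlier strategies do give information beyond Theorem \ref{thmA} which we have not pursued: the first gives monotone upper and lower bounds for $\lambda_1$ at every step, and the second applies to domains without symmetry and gives the optimal rate.

\begin{thebibliography}{BEGM}

\bibitem[BG]{BG} P. W. Bates and G. B. Gustafson, \emph{Green's function inequalities for two-point boundary value problems}, Pacific J. Math. \textbf{59} (1975), 327--343.

\bibitem[BGJ]{BGJ} G. P. Bessa, V. Gimeno and L. P. Jorge, \emph{Green functions and the Dirichlet spectrum}, Rev. Mat. Iberoam. \textbf{36} (2020); arXiv:1605.04355.

\bibitem[BEGM]{BEGM} R. J. Biezuner, G. Ercole, B. L. Giacchini and E. M. Martins, \emph{Eigenvalues and eigenfunctions of the Laplacian via inverse iteration with shift}, arXiv:1011.3266.

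\bibitem[BEM]{BEM} R. J. Biezuner, G. Ercole and E. M. Martins, \emph{Computing the first eigenvalue of the $p$-Laplacian via the inverse power method}, J. Funct. Anal. \textbf{257} (2009), 243--270.

\bibitem[BC]{BC} H. Brezis and X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) \textbf{1-B} (1998), 223--262.

\bibitem[CM]{CM} J. A. Ca\~nizo and S. Mischler, \emph{Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups}, arXiv:2110.09650.

\bibitem[Cha]{Cha} I. Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, 1984.

\bibitem[CKO]{CKO} Y. Chino, K. Kinjo and R. Oizumi, \emph{An explicit representation of the dominant eigenstructure for positive operators on Banach lattices}, arXiv:2602.11723.

\bibitem[CLM]{CLM} D. Colladay, J. J. Langford and P. McDonald, \emph{Comparison results, exit time moments, and eigenvalues on Riemannian manifolds with a lower Ricci curvature bound}, J. Geom. Anal. \textbf{28} (2018); arXiv:1706.01601.

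\bibitem[HW]{HW} L.-J. Huang and T. Wang, \emph{Dirichlet eigenvalues and exit time moments for symmetric Markov processes}, arXiv:2206.10229.

\bibitem[HMP]{HMP} A. Hurtado, S. Markvorsen and V. Palmer, \emph{Estimates of the first Dirichlet eigenvalue from exit time moment spectra}, Math. Ann. \textbf{365} (2016); arXiv:1307.5265. Numbering refers to the arXiv version.

\bibitem[HL]{HL} R. Hynd and E. Lindgren, \emph{Inverse iteration for $p$-ground states}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2121--2131.

\bibitem[McM]{McM} P. McDonald and R. Meyers, \emph{Dirichlet spectrum and heat content}, J. Funct. Anal. \textbf{200} (2003), 150--159.

\bibitem[Nu]{Nu} E. Nummelin, \emph{General Irreducible Markov Chains and Non-Negative Operators}, Cambridge University Press, 1984.

\bibitem[Sa]{Sa} S. Sato, \emph{Barta's inequalities and the first eigenvalue of a cap domain of a $2$-sphere}, Math. Z. \textbf{181} (1982), 313--318.

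\end{thebibliography}

\end{document}
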